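\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TP}{\mathbb{TP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\conv}{conv}

\title{Tropical linear pencils and Sperner's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\itshape
\textbf{Abstract.---} Cools proved that a trivalent linear pencil of tropical plane curves is the pencil through a general configuration of points, provided that it is compatible with its support set and that its vertices induce maximal subdivisions. We give a short proof of this theorem. The points are found by one application of Sperner's lemma. A two-colouring of the leaves of the pencil then shows both that they are general and that they cut out the pencil. We also give a short proof of Cools's description of the fixed locus.

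\medskip
\textbf{MSC 2020.---} 14T15, 52B20, 14C20\par}

\section{Introduction}

Fix a set $\A=\{a_1,\ldots,a_n\}\subset(\mathbb{Z}_{\geq0})^3$ of exponent vectors of the same degree, not all on one line. Write $[n]=\{1,\ldots,n\}$ and $\TP^{n-1}=\R^n/\R(1,\ldots,1)$. For a coefficient vector $c$ and a point $P\in\TP^2$, put
$$S(c,P)=\{k\in[n]\,:\,c_k+a_k\cdot P\text{ is minimal}\}.$$
The \emph{tropical plane curve} of $c$ consists of the points $P$ with $|S(c,P)|\geq2$. Curves with support $\A$ are given by points $c\in\TP^{n-1}$. For a curve with smaller support, we set the missing coefficients equal to $\infty$.

Lifting each $a_k$ to height $c_k$ and projecting the lower faces of the convex hull gives the \emph{regular subdivision} $\Delta(c)$ of $\conv(\A)$. It is \emph{maximal} if it is a triangulation with vertex set $\A$. In that case, the plane supporting the lift of a triangle $\conv(a_i,a_j,a_k)$ of $\Delta(c)$ contains no other lifted point. Its slope therefore gives a point $P$ with $S(c,P)=\{i,j,k\}$, called \emph{dual} to the triangle.

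A \emph{linear pencil} is a tropical line $L\subset\TP^{n-1}$, viewed as a family of curves. Thus $L$ is a tree with $n$ rays, ending in leaves $1,\ldots,n$ at infinity, and an edge traversed towards the set of leaves $I$ has direction $e_I=\sum_{k\in I}e_k$ (see \cite{SpSt}). A \emph{branch} at a point $c\in L$ is the set of leaves of a component of $L\setminus\{c\}$. The points common to all curves of $L$ form its \emph{fixed locus}, which Cools described as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Cool}}]\label{thm fixed}
A point $P$ lies in the fixed locus of a linear pencil $L$ if and only if, for some $c\in L$, the set $S(c,P)$ contains
\begin{enumerate}
\item[(1)] two leaves from each of two branches at $c$, or
\item[(2)] one leaf from each of three branches at $c$.
\end{enumerate}
\end{theorem}

A configuration $C$ of $n-2$ points of $\TP^2$ is \emph{general} if no curve with support $\A\setminus\{a_i,a_j\}$, $i\neq j$, contains it. For such $C$, let $L_C$ be the set of all $c\in\TP^{n-1}$ whose curve contains $C$.

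Four distinct leaves form a \emph{quartet} $(ij|k\ell)$ if an edge of $L$ separates $i,j$ from $k,\ell$. The pencil $L$ is \emph{compatible} with $\A$ if, for every quartet, $[a_i,a_j]$ or $[a_k,a_\ell]$ is an edge of $\conv(a_i,a_j,a_k,a_\ell)$. Here a side of this polygon that contains three of the four points does not count as an edge. This convention is implicit in \cite{RGST,Cool}, and Theorem \ref{thm main} is false without it (see Remark \ref{rem edge}). We use only the following consequence of compatibility, which places no condition on four collinear points:
\begin{itemize}
\item[$(\ast)$] if $(ij|k\ell)$ is a quartet and $a_i,a_j,a_k,a_\ell$ are not all on one line, then $[a_i,a_j]$ and $[a_k,a_\ell]$ are disjoint.
\end{itemize}

Richter-Gebert, Sturmfels and Theobald introduced compatibility and asked whether every compatible tree arises from a configuration \cite[Section 6]{RGST}. The main theorem of \cite{Cool} and its corollary answer this question.

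\begin{theorem}[{\cite[Theorem 1.2]{Cool}}]\label{thm main}
Suppose that $L\subset\TP^{n-1}$ is a trivalent tropical line, compatible with $\A$, and that $\Delta(v)$ is maximal for every vertex $v$ of $L$. Then $L=L_C$ for a general configuration $C$ of $n-2$ points. It consists of one point $P_v$ for each vertex $v$, and $P_v$ satisfies case (2) of Theorem \ref{thm fixed} with $c=v$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Cool}}]\label{thm types}
Every combinatorial type of trivalent tree compatible with $\A$ is the type of $L_C$ for some general configuration $C$.
\end{theorem}

Our aim is a simpler proof of Theorem \ref{thm main}. The only earlier proof we know is the one in \cite{Cool}, and we keep its choice of points: $P_v$ is dual to a triangle of $\Delta(v)$ with one corner in each branch at $v$. Cools finds this triangle by a case analysis of the relative positions of three convex hulls. He shows that $P_v$ is fixed by means of a seven-step lemma on lines in tropical hyperplanes. He then obtains generality from two lemmas on bipartite graphs, Hall's marriage theorem and a criterion in terms of tropical determinants. We replace these three arguments by the proofs of Lemmas \ref{lemma triangle}, \ref{lemma move} and \ref{lemma white}, respectively. The only outside result they need is Sperner's lemma in the plane.

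The last step is related to the work of Fink and Rinc\'on \cite{FiRi} and Fink and Olarte \cite{FiOl} on stable intersections of arbitrary tropical hyperplanes. In particular, the set $W$ in Lemma \ref{lemma white} is a relative support in the sense of \cite{FiOl}. Triples of leaves attached to distinct vertices of a tree are studied through a Hall-type condition in \cite{DrSt}. No result of these papers is used.

Section \ref{section fixed} contains Lemma \ref{lemma move} and, as a by-product, a proof of Theorem \ref{thm fixed}. Section \ref{section compatible} uses the lemma, but not that theorem, to prove Theorems \ref{thm main} and \ref{thm types}.

\section{Fixed points of a pencil}\label{section fixed}

Let $L$ be any linear pencil. The following observation is a variant of Step 2 in the proof of \cite[Lemma 2.2]{Cool}.

\begin{lemma}\label{lemma move}
Let $c\in L$, and let $c'$ lie in the component of $L\setminus\{c\}$ with leaf set $I$. If $S(c,P)\not\subset I$, then $S(c',P)=S(c,P)\setminus I$.
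\end{lemma}

\begin{proof}
The path from $c$ to $c'$ starts in direction $e_I$ and continues in directions $e_J$ with $J\subset I$. So the coordinates in $I$ strictly increase, and the others do not change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fixed}]
In both cases (1) and (2), we have $|S(c,P)\setminus I|\geq2$ for every branch $I$ at $c$. Hence $P$ is fixed by Lemma \ref{lemma move}.

Conversely, let $P$ be fixed. The continuous function
$$\varphi(c)=\sum_{k=1}^n(c_k+a_k\cdot P)-n\min_{k}\,(c_k+a_k\cdot P)$$
on $\TP^{n-1}$ has compact sublevel sets, so its restriction to $L$ attains a minimum at some point $c$. No branch $I$ at $c$ contains $S(c,P)$, since otherwise $\varphi(c+\varepsilon e_I)=\varphi(c)-(n-|I|)\varepsilon$ for small $\varepsilon>0$. As $P$ is fixed, Lemma \ref{lemma move} gives $|S(c,P)\setminus I|\geq2$ for every branch $I$ at $c$. Thus (1) holds if $S(c,P)$ meets exactly two branches, and (2) holds if it meets more.
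\end{proof}

\section{Compatible pencils}\label{section compatible}

We recall Sperner's lemma \cite{Sper}. Triangulate a triangle with corners $b_1,b_2,b_3$ and label the vertices by $1,2,3$, so that for each $s$ the label $s$ does not occur on the side opposite $b_s$. Then some small triangle carries all three labels. This yields a direct proof of the next statement, which corresponds to \cite[Lemma 3.1]{Cool}.

\begin{lemma}\label{lemma triangle}
Let $v$ be a trivalent vertex of a pencil satisfying $(\ast)$. Give each $a_k$ the colour $1$, $2$ or $3$ according to the branch at $v$ that contains $k$. Then every triangulation $\Delta$ of $\conv(\A)$ with vertex set $\A$ has a triangle with corners of all three colours.
\end{lemma}

\begin{proof}
Choose $b_1,b_2,b_3\in\A$ of colours $1,2,3$. If they are collinear, take a point of $\A$ off their line and substitute it for the $b_s$ of its colour. Now $T=\conv(b_1,b_2,b_3)$ is a triangle. For $x\in T$, let $\sigma(x)$ be the smallest face of $\Delta$ containing $x$.

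We claim that if $x$ lies on the side opposite $b_s$, then $\sigma(x)$ has a vertex whose colour is not $s$. Suppose, say, that $x\in[b_1,b_2]$ and that all vertices of $\sigma(x)$ have colour $3$. Then $b_1\notin\sigma(x)$, because $b_1$ is a vertex of $\Delta$. Moving from $x$ to $b_1$, we therefore leave $\sigma(x)$, either at a vertex $p$ or by crossing an edge $[p,q]$ transversally. In the first case put $q=b_3$. In both cases $p$ and $q$ are distinct points of colour $3$, not both on the line $b_1b_2$, and $[p,q]$ meets $[b_1,b_2]$. This contradicts $(\ast)$, since the edge from $v$ into the third branch separates the leaves of $b_1,b_2$ from those of $p,q$.

Cut $T$ along the edges of $\Delta$ and triangulate the resulting convex polygons by diagonals. Label each vertex $x$ of this triangulation with the colour of a vertex of $\sigma(x)$. Then $b_s$ has label $s$, and by the claim we can avoid $s$ on the opposite side. Sperner's lemma gives a small triangle with all three labels. These labels are colours of corners of the triangle of $\Delta$ that contains it.
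\end{proof}

Now let $L$ be as in Theorem \ref{thm main}. For each of its $n-2$ vertices $v$, apply Lemma \ref{lemma triangle} to $\Delta(v)$ and let $P_v$ be dual to the triangle obtained. By this choice and Lemma \ref{lemma move}:
\begin{itemize}
\item[(a)] $S(v,P_v)$ consists of one leaf from each of the three branches at $v$;
\item[(b)] for $c\in L\setminus\{v\}$, the set $S(c,P_v)$ consists of one leaf from each of the two branches at $v$ that lead away from $c$.
\end{itemize}
So every curve of $L$ contains $C=\{P_v\,:\,v\text{ a vertex of }L\}$. The points $P_v$ are distinct, because $v$ is the only $c\in L$ with $|S(c,P_v)|=3$. We now compare an arbitrary curve through $C$ with a curve of $L$.

\begin{lemma}\label{lemma white}
Let $u\in(\R\cup\{\infty\})^n$ have a finite entry, and suppose that its curve contains $C$. Then for every $c\in L$ the set
$$W=\{k\in[n]\,:\,u_k-c_k\text{ is not minimal}\}$$
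is empty or is a branch at $c$.
\end{lemma}

\begin{proof}
Call the leaves in $W$ white and the others black. Observe that
\begin{equation}\label{eq black}
\text{no set $S(c,P_v)$ contains exactly one black leaf.}\tag{$\dagger$}
\end{equation}
Indeed, such a leaf would be the only $k$ minimizing both $u_k-c_k$ and $c_k+a_k\cdot P_v$. It would then be the only minimizer of their sum $u_k+a_k\cdot P_v$, and the curve of $u$ would miss $P_v$.

For a vertex $v\neq c$, say that a leaf is \emph{behind} $v$ if its path to $c$ passes through $v$. Suppose that a branch at $c$ contains both colours. Then some vertex $v\neq c$ has both colours behind it; take $v$ as far from $c$ as possible. Each of the two branches at $v$ leading away from $c$ is a single leaf or the set of leaves behind a farther vertex, so it has only one colour. Hence one is black and the other white, and (b) contradicts \eqref{eq black}.

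So every branch at $c$ has only one colour, and at least one is black. If two were white, then $c$ would be a vertex and (a) would contradict \eqref{eq black}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
It remains to show that $C$ is general and that $L_C\subset L$.

Suppose that a curve with support $\A\setminus\{a_i,a_j\}$ contains $C$. Apply Lemma \ref{lemma white} to its coefficient vector $u$ and an interior point $c$ of the ray ending in $i$. Since $u_i=u_j=\infty$, the set $W$ contains $i$ and $j$. But the branches at $c$ are $\{i\}$ and $[n]\setminus\{i\}$, a contradiction. So $C$ is general.

Let $u\in L_C$. Take a point $c$ of the closed set $L$ nearest to $u$ for the norm $\|x\|=\max_k x_k-\min_k x_k$ on $\TP^{n-1}$. If $W$ were a branch at $c$, then for small $\varepsilon>0$ the point $c+\varepsilon e_W$ would lie on $L$, at distance $\|u-c\|-\varepsilon$ from $u$. So $W$ is empty by Lemma \ref{lemma white}, which means that $u=c$ in $\TP^{n-1}$.
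\end{proof}

\begin{remark}\label{rem edge}
Here is why the convention on edges is forced. Let
$$a_1=(0,0,2),\quad a_2=(1,0,1),\quad a_3=(2,0,0),\quad a_4=(0,1,1),$$
and let $L$ be the line of type $(13|24)$ with vertices $(1,0,1,0)$ and $(2,0,2,0)$. Both vertices give maximal subdivisions. The segment $[a_1,a_3]$ is a side of $\conv(\A)$ containing $a_2$, and $L$ would be compatible if this side counted as an edge.

Let $(x,y,0)$ be a fixed point of $L$. Going far out on the rays ending in $4$ and $2$, we see that $\min\{1,x,1+2x\}$ and $\min\{1,1+2x,y\}$ are both attained at least twice. Hence $x=y=\pm1$. The fixed locus thus lies on the curve defined by $\min\{x,y\}$, which has support $\{a_2,a_4\}$, so it contains no general configuration. The count in \cite[Corollary 6.4]{RGST}, quoted in \cite{Cool}, also excludes this tree: it gives two compatible types for this $\A$, not three.
\end{remark}

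\begin{proof}[Proof of Theorem \ref{thm types}]
We argue as in \cite{Cool}. The points $c$ for which $\Delta(c)$ is maximal form an open set. It is non-empty, since it contains the small generic perturbations of $(a_k\cdot a_k)_{k\in[n]}$. Take a tropical line of the given type with one vertex in this set, and with bounded edges so short that all its vertices lie there. Theorem \ref{thm main} applies to this line.
\end{proof}

\end{document}
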